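\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ed}{\stackrel{\mathrm{def}}{=}}
\newcommand{\on}{^{\otimes n}}
\newcommand{\gu}{g_{\mathrm u}}
\newcommand{\ku}{\kappa_{\mathrm u}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poi}{poi}

\title{De Finetti Reductions with a Fixed Marginal:\\ The Optimal Exponents}
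\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A de Finetti reduction bounds a permutation-invariant state of $n$ quantum
systems by a polynomial factor times a mixture of i.i.d.\ states. For quantum
channels and for prepare-and-measure key distribution, the mixture must
preserve a given marginal. If the fixed subsystem has dimension $a$ and the
free one has dimension $b\ge2$, the best known factor has order
$n^{a^2b^2-1}$. We determine the optimal exponent for all $a$ and $b$: it is
$(a^2b^2+a^2-2)/2$. If one mixture must serve all states, the optimal exponent
is larger by exactly $a(b-1)/2$. For two qubits the exponents are $9$ and
$10$, in place of $15$. The upper bounds show that fixing the marginal costs
at most a quantum Shtarkov sum, which we estimate through a product of Poisson
probabilities. The lower bounds show that this cost cannot be avoided.
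\end{abstract}

\section{Introduction}

Many questions about $n$ quantum systems are easy when the systems are
independent and identically distributed (i.i.d.), and hard otherwise. Call an
operator on $(\CC^d)\on$ \emph{invariant} if it commutes with all permutations
of the $n$ factors. A \emph{de Finetti reduction} for an invariant state
$\rho$ is an operator inequality
\begin{equation}\label{eq:reduction}
\rho\le g\int\theta\on\,d\nu(\theta),
\end{equation}
where $\nu$ is a probability measure on the states of $\CC^d$. It implies that
for every $M\ge0$,
\begin{equation}\label{eq:test}
\Tr M\rho\le g\cdot\max_\theta\Tr M\theta\on .
\end{equation}
An event that is unlikely under all i.i.d.\ states is therefore unlikely under
$\rho$, up to the \emph{cost} $g$. The reduction is \emph{universal} if the
same $\nu$ serves every $\rho$.

Christandl, K\"onig and Renner~\cite{CKR09} gave a universal reduction with
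cost $\binom{n+d^2-1}{n}=O(n^{d^2-1})$. Known as the postselection technique,
it is a standard way to pass from collective to general attacks in quantum
key distribution, and it underlies a proof of the quantum reverse Shannon
theorem~\cite{BCR11}. Matsuura, Yamano, Kuramochi, Sasaki and
Koashi~\cite{MYKSK24} lowered the cost in~\eqref{eq:test} to
$O(n^{(d^2-1)/2})$.

In many applications, however, the i.i.d.\ analysis covers only some states
$\theta$. In a prepare-and-measure protocol the adversary cannot touch the
sender's system, and security holds only for states with the correct marginal
on that system. Similarly, a positive operator represents a channel only if
its marginal on the input is the identity. In both cases $\nu$ must be
supported on states with the given marginal. We define this problem next and
review what is known about it.

\section{Fixed Marginals: Known Results}

Let $A=\CC^a$, $B=\CC^b$ and $d\ed ab$. We identify an operator $X$ on $A$
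with $X\otimes I_B$, and write $\theta_A\ed\Tr_B\theta$. Fix a state $\sigma$
on $A$. We seek~\eqref{eq:reduction} for invariant states $\rho$ on
$(A\otimes B)\on$ whose marginal on $A\on$ is $\sigma\on$, with $\nu$
supported on $\{\theta:\theta_A=\sigma\}$. The case $b=1$ is trivial, so we
assume $b\ge2$.

Restricting $A$ to the support of $\sigma$, we may assume that $\sigma$ is
invertible. Conjugating by $\sigma^{-1/2}$ then removes $\sigma$ from the
problem. Let
\begin{align*}
\cC&\ed\{J\ge0\text{ on }A\otimes B:\ \Tr_BJ=I\},\\
\cC_n&\ed\{N\ge0\text{ on }(A\otimes B)\on:\ N\text{ invariant},\
\Tr_{B^n}N=I\}.
\end{align*}
These are the Choi operators of channels from $A$ to $B$, and of
permutation-covariant channels from $A\on$ to $B\on$. For a probability
measure $\nu$ on $\cC$, let $T_\nu\ed\int J\on d\nu(J)$. The \emph{optimal
cost} and the \emph{optimal universal cost} are
\[
g(n)\ed\sup_{N\in\cC_n}\inf_\nu\,\inf\{g:N\le gT_\nu\},
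\qquad
\gu(n)\ed\inf_\nu\sup_{N\in\cC_n}\inf\{g:N\le gT_\nu\}.
\]
Clearly $g(n)\le\gu(n)$.

Fawzi and Renner~\cite{FR15} proved a fixed-marginal reduction with cost
$O(n^{a^2b^4-1})$ and used it for their theorem on approximate quantum Markov
chains. Nahar, Tupkary, Zhao, L\"utkenhaus and Tan~\cite{NTZLT24} improved it
to
\begin{equation}\label{eq:known}
g(n)\le\binom{n+a^2b^2-1}{n}=O\big(n^{a^2b^2-1}\big),
\end{equation}
and based their security proofs for optical protocols on this bound. They
stress that the cost enters as a penalty and should be made as small as
possible, and they point out that~\cite{MYKSK24} achieves a better cost when
there is no marginal constraint. Recent de Finetti theorems for states and
channels~\cite{YBD26} also take the form of operator inequalities, but concern
the reduction of $\rho$ to some of the $n$ systems.

To our knowledge,~\eqref{eq:known} is the best bound for $a\ge2$ in the
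absence of further symmetries. The optimal exponent was not known, nor whether
the exponent $(d^2-1)/2$ of~\cite{MYKSK24} survives the constraint.

\section{New Results and Techniques}

Let
\[
\kappa\ed\frac{a^2b^2-1}2+\frac{a^2-1}2,
\qquad
\ku\ed\kappa+\frac{a(b-1)}2 .
\]
Throughout, $c$ and $C$ denote positive constants that may change from line to
line. They, and the constants implied by $O(\cdot)$ and $\asymp$, depend only
on $a$ and $b$. Theorems~\ref{thm:upper}, \ref{thm:universal}
and~\ref{thm:lower} show that for all $a\ge1$, $b\ge2$ and all large $n$,
\[
\frac{c\,n^{\kappa}}{\ln n}\le g(n)\le Cn^{\kappa},
\qquad
\frac{c\,n^{\ku}}{\ln n}\le\gu(n)\le Cn^{\ku}(\ln n)^{(d^2-1)/2}.
\]
This determines both exponents. In particular, the exponent
of~\cite{MYKSK24}, which is the case $a=1$, does not survive: the constraint
adds exactly $(a^2-1)/2$ to it. The upper bound on $g(n)$ is explicit. For two
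qubits and $n=10^6$ it is about $1.1\cdot10^{51}$, whereas~\eqref{eq:known} is
about $7.6\cdot10^{77}$.

In Section~\ref{sec:poisson} we write the maximum likelihood of a Young
diagram as a product of Poisson probabilities, one for each row. This bounds
both the unconstrained cost and the quantum analogue of the Shtarkov
sum~\cite{Sht87} from universal compression. In Section~\ref{sec:upper} we
show that $g(n)$ is at most the product of these two quantities. In
Section~\ref{sec:universal} we construct a universal mixture by treating
representations of large and small dimension separately.
Section~\ref{sec:lower} derives both lower bounds from one family of random
tests, located near states whose largest eigenvalue has multiplicity $a$.

\section{Preliminary Results}

We write $\|\cdot\|$ for the Euclidean and Hilbert--Schmidt norms, and
$\|\cdot\|_\infty$ for the maximum and operator norms. For vectors,
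$x^\lambda\ed\prod_ix_i^{\lambda_i}$ with $0^0=1$. Integrals over unitary
groups use the Haar probability measure. In this section and the next, $d$ is
arbitrary.

\subsection{Schur--Weyl Duality}

The following facts are standard, see~\cite{FH91}. We have
\[
(\CC^d)\on=\bigoplus_\lambda\cU_\lambda\otimes\cV_\lambda,
\qquad
X\on=\bigoplus_\lambda\pi_\lambda(X)\otimes I,
\]
where $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ ranges over the partitions
of $n$. The $\pi_\lambda$ are inequivalent irreducible representations whose
entries are polynomials of degree $n$, and
$\pi_\lambda(X^\dagger)=\pi_\lambda(X)^\dagger$. The invariant operators are
those of the form $\bigoplus X_\lambda\otimes I$, and they are spanned by the
$U\on$ with $U$ unitary. The dimensions of $\cU_\lambda$ and $\cV_\lambda$ are
\begin{equation}\label{eq:dims}
u_\lambda=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i},
\qquad
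f_\lambda=u_\lambda\cdot n!\prod_{i=1}^d\frac{(d-i)!}{(\lambda_i+d-i)!}.
\end{equation}

The unit \emph{highest-weight vector} $\varphi_\lambda\in\cU_\lambda$
satisfies
$\pi_\lambda(X)\varphi_\lambda=\prod_iX_{ii}^{\lambda_i}\,\varphi_\lambda$ for
upper triangular $X$. It is also an eigenvector of $\pi_\lambda(X)$ for block
upper triangular $X$, provided that $\lambda$ is constant on each block. If
$X\ge0$ has eigenvalues $x_1\ge\dots\ge x_d$, then
$\|\pi_\lambda(X)\|_\infty=x^\lambda$. Over states, this is at most
$(\lambda/n)^\lambda$.

Let $\Pi_\lambda$ be the projector onto $\cU_\lambda\otimes\cV_\lambda$, and
let
\[
\omega_\lambda\ed\frac{\Pi_\lambda}{f_\lambda},
\qquad
\hat p_\lambda\ed f_\lambda\,(\lambda/n)^\lambda .
\]
We call $\hat p_\lambda$ the \emph{maximum likelihood} of $\lambda$. In later
sections $\lambda$ indexes the decomposition of $(A\otimes B)\on$, and $\mu$
indexes that of $A\on$.

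\subsection{Basic Properties}

\begin{Lemma}[Block domination]\label{lem:block}
Every invariant $K\ge0$ satisfies
$K\le\sum_\lambda\Tr(K\Pi_\lambda)\,\omega_\lambda$.
\end{Lemma}
\begin{proof}
Write $K=\bigoplus K_\lambda\otimes I$. Then $K_\lambda\le(\Tr K_\lambda)I$
and $\Tr(K\Pi_\lambda)=f_\lambda\Tr K_\lambda$.
\end{proof}

\begin{Lemma}[Orbit average]\label{lem:orbit}
For a state $\theta$ with eigenvalues $\alpha_1\ge\dots\ge\alpha_d$,
\[
\int(U\theta U^\dagger)\on dU
=\sum_\lambda\frac{\Tr(\theta\on\Pi_\lambda)}{u_\lambda}\,\omega_\lambda,
\qquad
f_\lambda\alpha^\lambda\le\Tr(\theta\on\Pi_\lambda)\le
u_\lambda f_\lambda\alpha^\lambda .
\]
\end{Lemma}
\begin{proof}
The equality is Schur's lemma. The inequalities compare the trace of
$\pi_\lambda(\theta)$ with its largest eigenvalue.
\end{proof}

For $\theta=U\diag(\lambda/n)U^\dagger$, let
$\varphi_\theta\ed\pi_\lambda(U)\varphi_\lambda$. Up to a phase, this vector
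depends only on $\theta$. The next lemma is a quantitative form of the large
deviation estimate in Keyl's state estimation scheme~\cite{Key06}.

\begin{Lemma}[Highest-weight decay]\label{lem:decay}
If $\theta$ has spectrum $\lambda/n$, then for every state $X$,
\[
f_\lambda\langle\varphi_\theta,\pi_\lambda(X)\varphi_\theta\rangle
\le\hat p_\lambda\,e^{-n\|X-\theta\|^2/4}.
\]
\end{Lemma}
\begin{proof}
We may assume that $\theta=\diag(\alpha)$ with $\alpha=\lambda/n$. Write
$X=\Gamma^\dagger\Gamma$, where $\Gamma$ is upper triangular with nonnegative
diagonal. The inner product equals $\prod_i\Gamma_{ii}^{2\lambda_i}$. Since
$\|\Gamma\|=\|\theta^{1/2}\|=1$, the weighted arithmetic-geometric mean
inequality gives
\[
\prod_{i:\alpha_i>0}\Big(\frac{\Gamma_{ii}}{\sqrt{\alpha_i}}\Big)^{\alpha_i}
\le\sum_i\sqrt{\alpha_i}\,\Gamma_{ii}
=1-\frac12\|\Gamma-\theta^{1/2}\|^2 .
\]
Raise this to the power $2n$ and use
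$\|X-\theta\|\le2\|\Gamma-\theta^{1/2}\|$.
\end{proof}

\section{The Poisson Product Formula}\label{sec:poisson}

Two functions of the maximum likelihoods govern the upper bounds:
\[
F(n,d)\ed\max_\lambda\frac{u_\lambda}{\hat p_\lambda},
\qquad
S(n,d)\ed\sum_\lambda u_\lambda\hat p_\lambda .
\]
By Lemmas~\ref{lem:block} and~\ref{lem:orbit}, $F(n,d)$ is a valid cost when
there is no constraint. The quantity $S(n,d)$ is the trace of
$\sum_\lambda(\lambda/n)^\lambda\Pi_\lambda$, an operator that dominates every
$\theta\on$. We call it the \emph{quantum Shtarkov sum}. The corresponding
expected redundancy was determined by Hayashi~\cite{Hay10}.

Acharya, Jafarpour, Orlitsky and Suresh~\cite{AJOS14} bound classical Shtarkov
sums by passing to independent Poisson counts and summing over each count
separately, under an envelope. We use their method, and their estimate for a
single count, on the rows of $\lambda$.

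Let $\poi(k)\ed e^{-k}k^k/k!$ be the largest probability that a Poisson
distribution gives to $k$. By Stirling's formula, $\sqrt k\poi(k)$ increases
to $1/\sqrt{2\pi}$, and $\poi(k)\ge1/\sqrt{2\pi(k+1)}$. In particular,
\begin{equation}\label{eq:onecount}
\sum_{0\le k\le x}\poi(k)\le1+\sum_{1\le k\le x}\frac1{\sqrt{2\pi k}}
\le1+\sqrt{\frac{2x}\pi}.
\end{equation}

\begin{Lemma}[Product formula]\label{lem:product}
Let $\beta_\lambda\ed\prod_{i=1}^d\binom{\lambda_i+d-i}{d-i}$. Then
\[
\hat p_\lambda=\frac{u_\lambda}{\beta_\lambda}\cdot
\frac{\prod_{i=1}^d\poi(\lambda_i)}{\poi(n)},
\qquad
u_\lambda\le\beta_\lambda\le\binom{n+\binom d2}{n}.
\]
\end{Lemma}
\begin{proof}
By~\eqref{eq:dims},
$f_\lambda=(u_\lambda/\beta_\lambda)\,n!/\prod_i\lambda_i!$, and multiplying by
$(\lambda/n)^\lambda$ gives the formula. Dropping $-\lambda_j$ from each factor
of $u_\lambda$ gives $u_\lambda\le\beta_\lambda$. Finally, $\beta_\lambda$ is
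one term in the Vandermonde expansion of the last binomial coefficient.
\end{proof}

The ratio of Poisson probabilities in the formula is a multinomial
probability, hence $\hat p_\lambda\le1$.

\begin{Lemma}\label{lem:FS}
For all $n,d\ge1$,
\begin{align*}
F(n,d)&\le\binom{n+\binom d2}{n}\frac{\big(2\pi(1+n/d)\big)^{d/2}}{\sqrt{2\pi n}},\\
S(n,d)&\le\binom{n+\binom d2}{n}\sqrt d\,\prod_{i=2}^d
\Big(1+\sqrt{\frac{2n}{\pi i}}\Big).
\end{align*}
For fixed $d$, both bounds are $O(n^{(d^2-1)/2})$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:product},
$u_\lambda/\hat p_\lambda\le\beta_\lambda\prod_i\sqrt{2\pi(\lambda_i+1)}
\big/\sqrt{2\pi n}$, and $\prod_i(\lambda_i+1)\le(1+n/d)^d$. This proves the
first bound. For the second,
\[
\sum_\lambda\hat p_\lambda
\le\sum_\lambda\frac{\poi(\lambda_1)}{\poi(n)}\prod_{i=2}^d\poi(\lambda_i)
\stackrel{(a)}{\le}\sqrt d\sum_\lambda\prod_{i=2}^d\poi(\lambda_i)
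\stackrel{(b)}{\le}\sqrt d\prod_{i=2}^d\ \sum_{k\le n/i}\poi(k),
\]
where $(a)$ uses $\lambda_1\ge n/d$ and the monotonicity of $\sqrt k\poi(k)$,
and $(b)$ uses the envelope $\lambda_i\le n/i$. Now apply~\eqref{eq:onecount}
and the bound on $u_\lambda$.
\end{proof}

The bound on $F$ recovers the order of the cost in~\cite{MYKSK24}.

\section{The Cost of Fixing the Marginal}\label{sec:upper}

From now on $d=ab$. Every state $\theta$ on $A\otimes B$ can be written as
\[
\theta=\theta_A^{1/2}J_\theta\,\theta_A^{1/2},\qquad J_\theta\in\cC .
\]
If $\theta_A$ is invertible, then
$J_\theta\ed\theta_A^{-1/2}\theta\,\theta_A^{-1/2}$. Otherwise we take the
inverse on the support, and add the projector onto $\ker\theta_A$ tensored with
$I_B/b$. On $A\on$, let
\[
Z\ed\sum_\mu(\mu/n)^\mu\,\Pi_\mu .
\]
This operator is invariant and invertible, and $\Tr Z=S(n,a)$. We first show
that $Z$ converts mixtures of states to mixtures of channels.

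\begin{Lemma}[Transfer]\label{lem:transfer}
Let $\eta$ be a probability measure on the states of $A\otimes B$ that is
preserved under conjugation by unitaries of $A$. Then there is a probability
measure $\nu$ on $\cC$, depending only on $\eta$, such that
\[
\int\theta\on d\eta(\theta)\le Z^{1/2}\,T_\nu\,Z^{1/2}.
\]
\end{Lemma}
\begin{proof}
Decompose $(A\otimes B)\on=\bigoplus_\mu\cU_\mu\otimes(\cV_\mu\otimes B\on)$,
and let $X_{\mu\mu}$ denote the diagonal blocks of an operator $X$. By Schur's
lemma, averaging over the unitaries $V$ of $A$ gives
\[
\overline X\ed\int V\on X(V^\dagger)\on dV
=\bigoplus_\mu\frac{I}{u_\mu}\otimes\Tr_{\cU_\mu}X_{\mu\mu}.
\]
For $X=\theta\on$ and $Y=J_\theta\on$,
\[
\Tr_{\cU_\mu}X_{\mu\mu}
=\Tr_{\cU_\mu}\big[(\pi_\mu(\theta_A)\otimes I)\,Y_{\mu\mu}\big]
\le(\mu/n)^\mu\,\Tr_{\cU_\mu}Y_{\mu\mu},
\]
because $Y_{\mu\mu}\ge0$ and $\pi_\mu(\theta_A)\le(\mu/n)^\mu I$. Hence
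$\overline X\le Z^{1/2}\,\overline Y\,Z^{1/2}$. Integrate over $\eta$, and let
$\nu$ be the law of $VJ_\theta V^\dagger$.
\end{proof}

\begin{Theorem}\label{thm:upper}
For all $n$, $a$ and $b$,
\[
g(n)\le F(n,ab)\cdot S(n,a)=O(n^\kappa).
\]
\end{Theorem}
\begin{proof}
Let $N\in\cC_n$. Then $K\ed Z^{1/2}NZ^{1/2}/S(n,a)$ is an invariant state. With
$k_\lambda\ed\Tr(K\Pi_\lambda)$,
\[
K\stackrel{(a)}{\le}\sum_\lambda k_\lambda\omega_\lambda
\stackrel{(b)}{\le}F(n,d)\sum_\lambda k_\lambda
\int\big(U\diag(\lambda/n)U^\dagger\big)\on dU
\stackrel{(c)}{\le}F(n,d)\,Z^{1/2}T_\nu Z^{1/2},
\]
where $(a)$, $(b)$ and $(c)$ follow from Lemmas~\ref{lem:block},
\ref{lem:orbit} and~\ref{lem:transfer}, respectively. Conjugate by $Z^{-1/2}$
and apply Lemma~\ref{lem:FS}.
\end{proof}

\begin{Remark}
In key distribution, Theorem~\ref{thm:upper} lowers the factor that multiplies
the failure probability. Security proofs by postselection also shorten the key,
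to account for a system that purifies the mixture. We make no claim about that
second cost.
\end{Remark}

\section{Universal Mixtures}\label{sec:universal}

The mixture in Theorem~\ref{thm:upper} depends on $N$ through the weights
$k_\lambda$. We now remove this dependence. Let
\[
\delta\ed\binom d2-\binom a2,
\qquad\text{so that}\qquad
\ku=d^2-1-\delta .
\]

Let $d\theta$ denote the Hilbert--Schmidt measure, namely the law of the
marginal on $A\otimes B$ of a uniformly random unit vector in
$A\otimes B\otimes\CC^d$. Its eigenvalue density on the simplex is proportional
to $\prod_{i<j}(\alpha_i-\alpha_j)^2$~\cite{ZS01}. As in~\cite{CKR09},
$\tau\ed\int\theta\on d\theta$ is a marginal of the maximally mixed state on
the symmetric subspace of $(\CC^d\otimes\CC^d)\on$. That subspace is isomorphic
to $\bigoplus\cU_\lambda\otimes\cU_\lambda$ and has dimension
$D\ed\binom{n+d^2-1}n$. Hence
\begin{equation}\label{eq:HS}
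\tau=\sum_\lambda\frac{u_\lambda}D\,\omega_\lambda .
\end{equation}

\begin{Theorem}\label{thm:universal}
For $n\ge2$,
\[
\gu(n)\le Cn^{\ku}(\ln n)^{(d^2-1)/2}.
\]
\end{Theorem}
\begin{proof}
Call $\lambda$ \emph{large} if $u_\lambda\ge n^\delta$, and \emph{small}
otherwise. Split $N\in\cC_n$ as $N_1+N_2$, where $N_1$ consists of the large
blocks and $N_2$ of the small ones. Both are invariant and positive, and
$\Tr_{B^n}N_i\le I$. We bound each by a mixture that does not depend on $N$.

\subsubsection*{Large Blocks}
Realize the random unit vector as $\Gamma/\|\Gamma\|$, where $\Gamma$ is an
$a\times bd$ standard complex Gaussian matrix. In the polar decomposition
$\Gamma=(\Gamma\Gamma^\dagger)^{1/2}\Gamma'$, the factor $\Gamma'$ is uniformly
distributed and independent of $\Gamma\Gamma^\dagger$. Now $\theta_A$ is a
function of $\Gamma\Gamma^\dagger$, and $J_\theta$ is a function of $\Gamma'$.
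They are therefore independent, and the law $\nu_1$ of $J_\theta$ is preserved
by the unitaries of $A$. It follows that $T_{\nu_1}$ commutes with all
invariant operators on $A\on$, and that
\[
\tau=\tau_A^{1/2}\,T_{\nu_1}\tau_A^{1/2},
\qquad\text{where }\ \tau_A\ed\int\theta_A\on d\theta>0 .
\]
The invariant operator $\tau_A^{1/2}N_1\tau_A^{1/2}$ has trace at most 1 and
has only large blocks. By Lemma~\ref{lem:block} and~\eqref{eq:HS}, it is at
most $Dn^{-\delta}\tau$. Therefore
\[
N_1\le Dn^{-\delta}\,T_{\nu_1}\le Cn^{\ku}\,T_{\nu_1}.
\]

\subsubsection*{Small Blocks}
Define $\epsilon>0$ by $e^{-2n\epsilon^2}=1/(2D)$, so that
$n\epsilon^2\asymp\ln n$. Say that a state $\theta$ with ordered spectrum
$\alpha$ is \emph{near} $\lambda$ if $\|\alpha-\lambda/n\|_\infty\le\epsilon$.
If it is not, then by Lemma~\ref{lem:orbit} and Pinsker's inequality,
\[
\frac{\Tr(\theta\on\Pi_\lambda)}{u_\lambda}\le f_\lambda\alpha^\lambda
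\le\hat p_\lambda e^{-2n\epsilon^2}\le\frac1{2D}.
\]
So the states near $\lambda$ supply at least half of the coefficient
$u_\lambda/D$ in~\eqref{eq:HS}. Let $h(\theta)$ be the maximum of
$2D/u_\lambda$ over the small $\lambda$ that $\theta$ is near, and $0$ if there
are none. Since $h$ depends only on the spectrum, Lemma~\ref{lem:orbit} gives
\[
\sum_{\lambda\text{ small}}\omega_\lambda\le\int h(\theta)\,\theta\on d\theta .
\]
By Lemma~\ref{lem:block}, $Z^{1/2}N_2Z^{1/2}$ is at most $S(n,a)$ times the
left side. Lemma~\ref{lem:transfer} then yields a measure $\nu_2$, independent
of $N$, with
\begin{equation}\label{eq:small}
N_2\le S(n,a)\Big(\int h\,d\theta\Big)T_{\nu_2}.
\end{equation}

It remains to bound the integral. Cut $\alpha_1\ge\dots\ge\alpha_d$ into
clusters at the consecutive gaps that exceed $4\epsilon$. Let $s$ be the number
of the other consecutive gaps, and let $p\le s(s+1)/2$ be the number of pairs
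$i<j$ in a common cluster. Let $\Delta\le1$ be the product of
$\alpha_i-\alpha_j$ over the pairs $i<j$ in different clusters.

If $\theta$ is near $\lambda$, each pair in different clusters has
$\lambda_i-\lambda_j\ge n(\alpha_i-\alpha_j)/2$. Every factor of $u_\lambda$
in~\eqref{eq:dims} is at least 1, hence
\[
u_\lambda\ge c\,n^{\binom d2-p}\Delta .
\]
This has two consequences. First, if $h(\theta)>0$ then some such $\lambda$ is
small, and so $\Delta\le Cn^{p-\binom a2}$. Second,
\[
h(\theta)\prod_{i<j}(\alpha_i-\alpha_j)^2
\le\frac{Cn^{d^2-1}}{n^{\binom d2-p}\Delta}\,\epsilon^{2p}\Delta^2
=Cn^{d^2-1-\binom d2}(n\epsilon^2)^p\Delta .
\]
The spectra with a given $s$ have volume $O(\epsilon^s)$, and
$p+s/2\le(d^2-1)/2$. Therefore
\[
\int h\,d\theta\le Cn^{d^2-1-\binom d2}(\ln n)^{(d^2-1)/2}\,
\max_s\ n^{-s/2}\min\Big\{1,\ n^{\frac{s(s+1)}2-\binom a2}\Big\}.
\]
The maximum is at most $n^{-(a-1)/2}$. This is clear for $s\ge a-1$, and for
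$s<a-1$ it follows from $s^2-a(a-1)\le-(a-1)$. Since
$S(n,a)\,n^{-(a-1)/2}=O(n^{\binom a2})$, the coefficient in~\eqref{eq:small} is
at most $Cn^{\ku}(\ln n)^{(d^2-1)/2}$. Adding the bounds on $N_1$ and $N_2$
proves the theorem.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We construct about $n^{(d-a)/2}$ tests $M_\lambda\ge0$. Each has a large value
on some element of $\cC_n$, while their \emph{sum} is small on every $J\on$.
One test then bounds $g(n)$, and the whole family bounds $\gu(n)$.

\subsection{A Rigid Family of States}

Let $e_i$ denote the standard basis vectors, with the indices in $A$ taken
modulo $a$. Let $R$ be the weighted cyclic shift
$Re_i=(3^i-1)^{-1/2}e_{i+1}$, $1\le i\le a$, so that $\|R\|_\infty<1$. Let $P$
be the projector onto the $a$-dimensional subspace
\[
\{x\otimes e_1+Rx\otimes e_2:\ x\in A\}\subseteq A\otimes B .
\]
The vectors
$\sqrt{1-3^{-i}}\,e_i\otimes e_1+3^{-i/2}e_{i+1}\otimes e_2$ form an
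orthonormal basis of this subspace. Hence $\Tr_BP$ is diagonal, with the
distinct entries $2/3+3^{-a}$ and $1+2\cdot3^{-i}$, $2\le i\le a$.

Let $\cM$ be the smooth manifold of states on $A\otimes B$ whose eigenvalues
satisfy
\[
\alpha_1=\dots=\alpha_a>\alpha_{a+1}>\dots>\alpha_d>0 .
\]
Fix $\theta^0\in\cM$ whose top eigenprojector is $P$. We take it so close to
$P/a$ that $\theta^0_A$ has distinct eigenvalues.

\begin{Lemma}[Rigidity]\label{lem:rigid}
There is a compact neighborhood $\cW$ of $\theta^0$ in $\cM$ such that for all
$\theta,\theta'\in\cW$,
\[
\|J_\theta-J_{\theta'}\|\ge c\,\|\theta-\theta'\| .
\]
\end{Lemma}
\begin{proof}
It suffices to show that the differential of $\theta\mapsto J_\theta$ is
injective on the tangent space of $\cM$ at $\theta^0$. Take a curve in $\cM$
through $\theta=\theta^0$ along which the derivative of $J_\theta$ vanishes at
that point. With $L=\theta_A^{1/2}$ and $Y=\dot LL^{-1}$, we have
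$\dot\theta=Y\theta+\theta Y^\dagger$, and hence
\[
P\dot\theta P=\alpha_1P(Y+Y^\dagger)P .
\]
On the other hand, the top eigenprojector along the curve satisfies
$\theta(t)P(t)=\alpha_1(t)P(t)$. Differentiating and multiplying by $P$ on the
left gives $P\dot\theta P=\dot\alpha_1P$.

The operator $H=Y+Y^\dagger-(\dot\alpha_1/\alpha_1)I$ on $A$ therefore
satisfies $PHP=0$, that is, $H+R^\dagger HR=0$. As $\|R\|_\infty<1$, we get
$H=0$. Then $0=LHL=\dot\theta_A-(\dot\alpha_1/\alpha_1)\theta_A$. Taking traces
gives $\dot\alpha_1=0$. Thus $\dot\theta_A=0$, so $\dot L=0$ and
$\dot\theta=0$.
\end{proof}

\subsection{Multiplicities}

Restricted to operators on $A$, the representation $\pi_\lambda$ decomposes as
\begin{equation}\label{eq:branch}
\cU_\lambda=\bigoplus_\mu\cU_\mu\otimes\CC^{m_{\lambda\mu}} .
\end{equation}
Let
\[
\delta'\ed\delta-\frac{a(a+1)}2+1=\binom d2-(a^2-1).
\]
Since $d\ge2a$, we have $\delta'\ge a^2-a+1$. In particular $\delta'\ge1$, and
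$u_\mu=O(n^{\delta'})$ by Lemma~\ref{lem:product}. We bound the multiplicities
by a slicing argument that is standard in the theory of algebraic group
actions, see~\cite{Tim11}.

\begin{Lemma}[Multiplicity]\label{lem:mult}
If $\lambda_1=\dots=\lambda_a$, then $m_{\lambda\mu}\le\binom{n+\delta'}n$ for
all $\mu$.
\end{Lemma}
\begin{proof}
The number $m_{\lambda\mu}$ is the dimension of the subspace
$\varphi_\mu\otimes\CC^{m_{\lambda\mu}}$. To each $w$ in this subspace assign
the polynomial $\chi_w(X)=\langle w,\pi_\lambda(X)\varphi_\lambda\rangle$, of
degree $n$ in the $d\times d$ matrix $X$. By irreducibility, $\chi_w=0$ only if
$w=0$.

Let $\cP$ be the space of block upper triangular $d\times d$ matrices with
block sizes $(a,1,\dots,1)$. Its dimension is $d^2-\delta$. For lower
triangular $K$ on $A$ and $Y\in\cP$, the vector $w$ is an eigenvector of
$\pi_\lambda(K^\dagger)$, and $\varphi_\lambda$ is an eigenvector of
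$\pi_\lambda(Y)$. Hence $\chi_w(X)=0$ implies $\chi_w(KXY)=0$.

Let $X_0$ be a unitary whose first $a$ columns span the range of $P$. If
$KX_0\in X_0\cP$, then $K$ preserves the range of $P$, which means $KR=RK$.
Since $e_1$ is a cyclic vector of $R$, such a $K$ is a combination of
$I,R,\dots,R^{a-1}$. These powers have disjoint supports, and all but $I$ have
a nonzero entry above the diagonal. So if $K$ is also lower triangular, it is
scalar. The space
\[
\{KX_0+X_0Y:\ K\text{ lower triangular on }A,\ Y\in\cP\}
\]
thus has dimension $a(a+1)/2+d^2-\delta-1=d^2-\delta'$.

Let $\cS$ be a linear complement of this space. The map
$(K,X,Y)\mapsto K(X_0+X)Y$, with $X\in\cS$, has a surjective differential at
$(I,0,I)$, so its image contains an open set. Consequently, if $\chi_w$
vanishes on $X_0+\cS$, then $\chi_w=0$. It follows that $m_{\lambda\mu}$ is at
most the dimension of the space of polynomials of degree at most $n$ in
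$\delta'$ variables.
\end{proof}

\subsection{A Filter on the Marginal}

Let $L=V\diag(x)V^\dagger$, where $V$ is a Haar unitary on $A$ and $x$ is an
independent uniform point on the positive part of the unit sphere of $\RR^a$.
The eigenvalues of the state $L^2$ then follow the Krichevsky--Trofimov
prior~\cite{KT81}. By Schur's lemma, $\EE\,\pi_\mu(L)=w_\mu I$ with $w_\mu>0$.
The operator
\[
W_\lambda\ed\EE\,\pi_\lambda(L\otimes I_B)
\]
multiplies the $\mu$th summand of~\eqref{eq:branch} by $w_\mu$.

By the Weyl integration formula, $L^2$ has a bounded density near any
invertible state with distinct eigenvalues. Choose $r>0$ such that this density
is bounded within distance $2r$ of $\theta_A^0$, and $X\mapsto J_X$ is
Lipschitz on the states within distance $2r$ of $\theta^0$. Shrink $\cW$ so
that $\|\theta-\theta^0\|\le r$ and $\|\theta_A-\theta_A^0\|\le r$ for all
$\theta\in\cW$.

\begin{Lemma}[Filter]\label{lem:filter}
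\leavevmode
\begin{enumerate}
\item For every $\mu$, \ $f_\mu w_\mu^2\ge c\,n^{-(a^2-1)-(a-1)/2}$.
\item If $\theta\in\cW$ has spectrum $\lambda/n$, then for every $J\in\cC$,
\[
f_\lambda\big\|\pi_\lambda(J^{1/2})W_\lambda\varphi_\theta\big\|^2
\le C\,\hat p_\lambda\,n^{-(a^2-1)}e^{-cn\|J-J_\theta\|^2}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $x^\mu$ is an eigenvalue of $\pi_\mu(L)$,
\[
u_\mu w_\mu\ge\EE\,x^\mu
=\frac{\Gamma(a/2)\prod_i\Gamma\big((\mu_i+1)/2\big)}
{\pi^{a/2}\,\Gamma\big((n+a)/2\big)}
\ge c\,n^{-(a-1)/2}(\mu/n)^{\mu/2},
\]
where we used $\Gamma(y+1/2)\asymp(y/e)^y$ for $y\ge0$. Hence
\[
f_\mu w_\mu^2\ge\frac{c\,n^{-(a-1)}\hat p_\mu}{u_\mu^2}
\ge\frac{c\,n^{-(a-1)}}{F(n,a)\,u_\mu},
\]
and the first part follows from Lemmas~\ref{lem:product} and~\ref{lem:FS}.

For the second part, $X=LJL$ is a state with $X_A=L^2$ and, almost surely,
$J_X=J$. We claim that
\[
\|X-\theta\|^2\ge c\big(\|L^2-\theta_A\|^2+\|J-J_\theta\|^2\big).
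\]
The first term is controlled by taking a partial trace. The second is
controlled by the Lipschitz property when $\|X-\theta\|\le r$, and by the
boundedness of $\cC$ otherwise. Therefore
\begin{align*}
\sqrt{f_\lambda}\,\big\|\pi_\lambda(J^{1/2})W_\lambda\varphi_\theta\big\|
&\stackrel{(a)}{\le}\EE\sqrt{f_\lambda
\langle\varphi_\theta,\pi_\lambda(LJL)\varphi_\theta\rangle}\\
&\stackrel{(b)}{\le}\sqrt{\hat p_\lambda}\;e^{-cn\|J-J_\theta\|^2}\,
\EE\,e^{-cn\|L^2-\theta_A\|^2}\\
&\stackrel{(c)}{\le}C\sqrt{\hat p_\lambda}\;e^{-cn\|J-J_\theta\|^2}\,
n^{-(a^2-1)/2}.
\end{align*}
Here $(a)$ is the triangle inequality, and $(b)$ follows from
Lemma~\ref{lem:decay} and the claim. For $(c)$, the states of $A$ have
dimension $a^2-1$, the density of $L^2$ is bounded within distance $r$ of
$\theta_A$, and the remaining states contribute at most $e^{-cnr^2}$.
\end{proof}

\subsection{The Tests}

\begin{Theorem}\label{thm:lower}
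For all $a\ge1$, $b\ge2$ and all large $n$,
\[
g(n)\ge\frac{c\,n^{\kappa}}{\ln n},
\qquad
\gu(n)\ge\frac{c\,n^{\ku}}{\ln n}.
\]
\end{Theorem}
\begin{proof}
Let $\cL$ be the set of partitions $\lambda$ of $n$ such that
$\lambda_1=\dots=\lambda_a$, the rows $\lambda_a,\dots,\lambda_{d-1}$ are
multiples of $\lceil\sqrt n\rceil$, and $\lambda/n$ is within a small constant
of the spectrum of $\theta^0$. For $\lambda\in\cL$, all rows and all nonzero
differences of rows have order $n$. By~\eqref{eq:dims} and
Lemma~\ref{lem:product},
\begin{equation}\label{eq:orders}
|\cL|\asymp n^{(d-a)/2},\qquad u_\lambda\asymp n^\delta,\qquad
\hat p_\lambda\asymp n^{\delta-(d^2-1)/2}.
\end{equation}

Let $\eta_\lambda$ be the uniform probability measure on the states with
spectrum $\lambda/n$. If the small constant is small enough, then
$\eta_\lambda(\cW)\ge c$. Define
\[
\Sigma_\lambda\ed u_\lambda\int_{\cW}\proj{\varphi_\theta}\,
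d\eta_\lambda(\theta).
\]
Without the restriction to $\cW$ this operator would be $I$, by Schur's lemma.
Hence $0\le\Sigma_\lambda\le I$, and $\Tr\Sigma_\lambda\ge c\,n^\delta$. Let
$\gamma_\lambda\in\cU_\lambda$, $\lambda\in\cL$, be independent standard
complex Gaussian vectors. The tests are
\[
M_\lambda\ed\proj{\Psi_\lambda}\otimes I_{\cV_\lambda},
\qquad
\Psi_\lambda\ed W_\lambda\Sigma_\lambda^{1/2}\gamma_\lambda .
\]

\subsubsection*{Value on i.i.d.\ Channels}
For $J\in\cC$, let
\[
Q(J)\ed\sum_{\lambda\in\cL}\Tr M_\lambda J\on
=\sum_{\lambda\in\cL}f_\lambda\|\pi_\lambda(J^{1/2})\Psi_\lambda\|^2 .
\]
By Lemma~\ref{lem:filter},
\[
\EE\,Q(J)\le Cn^{-(a^2-1)}\Big(\max_{\lambda\in\cL}\hat p_\lambda\Big)
\sum_{\lambda\in\cL}u_\lambda\int_\cW e^{-cn\|J-J_\theta\|^2}
d\eta_\lambda(\theta).
\]
We show that the last sum is $O(1)$. Let $\theta^*$ minimize $\|J-J_\theta\|$
over $\cW$. By Lemma~\ref{lem:rigid}, for $\theta\in\cW$,
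\[
\|J-J_\theta\|\ge\tfrac12\|J_\theta-J_{\theta^*}\|\ge c\,\|\theta-\theta^*\|.
\]
Consider the ball of radius $t/\sqrt n$ around $\theta^*$, where $t\ge1$.
Eigenvalues are Lipschitz functions of the matrix, so the ball meets the
supports of $O(t^{d-a})$ of the measures $\eta_\lambda$. Each support is a
bi-Lipschitz image, with uniform constants, of the flag manifold
$U(d)/(U(a)\times U(1)^{d-a})$, whose real dimension is $2\delta$. So
$\eta_\lambda$ gives the ball mass $O(t^{2\delta}n^{-\delta})$, and
$\sum_\lambda u_\lambda\eta_\lambda$ gives it mass $O(t^{d-a+2\delta})$.
Summing over $t=1,2,\dots$ against $e^{-c(t-1)^2}$ gives $O(1)$.
By~\eqref{eq:orders}, for every $J\in\cC$,
\[
\EE\,Q(J)\le q\ed Cn^{\delta-(d^2-1)/2-(a^2-1)}.
\]

Next we bound $Q$ at all $J$ simultaneously. For fixed $J$, the variable $Q(J)$
is a nonnegative combination of exponential variables of mean 1, with
coefficients summing to at most $q$. By convexity, $\EE\,e^{Q(J)/(2q)}\le2$.
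Moreover, $Q$ is a polynomial of degree at most $n$ on the compact convex set
$\cC$. By Markov's inequality for convex bodies~\cite{Wil74}, its gradient
within the affine hull of $\cC$ is at most $Cn^2\max_\cC Q$ on $\cC$. So there
is a fixed net of $n^{O(1)}$ points of $\cC$ on which $Q$ attains at least half
its maximum. A union bound over the net shows that with probability tending
to 1,
\begin{equation}\label{eq:iid}
\max_{J\in\cC}Q(J)\le Cq\ln n .
\end{equation}

\subsubsection*{Value on Covariant Channels}
By~\eqref{eq:branch}, $\gamma_\lambda$ consists of standard Gaussian matrices
$\gamma_{\lambda\mu}$ of size $u_\mu\times m_{\lambda\mu}$. The operator norm
of such a matrix exceeds $C(\sqrt{u_\mu}+\sqrt{m_{\lambda\mu}}+t)$ with
probability at most $Ce^{-t^2}$~\cite[Theorem 4.4.5]{Ver18}. Both dimensions
are $O(n^{\delta'})$ by Lemma~\ref{lem:mult}, and there are $n^{O(1)}$ pairs
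$(\lambda,\mu)$.

The variable
$\langle\gamma_\lambda,\Sigma_\lambda^{1/2}\gamma_\lambda\rangle$ has mean
$\Tr\Sigma_\lambda^{1/2}\ge\Tr\Sigma_\lambda$ and variance
$\Tr\Sigma_\lambda$. It is therefore below half its mean with probability
$O(n^{-\delta})$. As $\delta\ge d-a$, we have $|\cL|\,n^{-\delta}\to0$. So for
large $n$ we can fix an outcome that satisfies~\eqref{eq:iid} and, for all
$\lambda\in\cL$ and all $\mu$,
\begin{equation}\label{eq:good}
\|\gamma_{\lambda\mu}\|_\infty^2\le\ell\ed Cn^{\delta'},
\qquad
\langle\gamma_\lambda,\Sigma_\lambda^{1/2}\gamma_\lambda\rangle\ge c\,n^\delta .
\end{equation}

For complex numbers $z_\mu$ of modulus 1, to be chosen below, let
\[
\Phi_\lambda\ed\bigoplus_\mu z_\mu\sqrt{f_\mu}\,\gamma_{\lambda\mu},
\qquad
N_\lambda\ed\frac1{\ell f_\lambda}\proj{\Phi_\lambda}\otimes I_{\cV_\lambda}.
\]
The marginal $\Tr_{B^n}N_\lambda$ is invariant, so it has the form
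$\bigoplus_\mu Y_\mu\otimes I_{\cV_\mu}$. For every unitary $V$ on $A$,
\[
\sum_\mu f_\mu\Tr\big(\pi_\mu(V)Y_\mu\big)=\Tr\big(V\on N_\lambda\big)
=\frac1\ell\sum_\mu f_\mu
\Tr\big(\pi_\mu(V)\gamma_{\lambda\mu}\gamma_{\lambda\mu}^\dagger\big).
\]
The $V\on$ span the invariant operators, hence
$Y_\mu=\gamma_{\lambda\mu}\gamma_{\lambda\mu}^\dagger/\ell\le I$. It follows
that
\[
N'_\lambda\ed N_\lambda+(I-\Tr_{B^n}N_\lambda)\otimes\frac{I_{B^n}}{b^n}
\]
belongs to $\cC_n$ and dominates $N_\lambda$.

Let $\xi_{\lambda\mu}$ be the $\mu$th component of
$\Sigma_\lambda^{1/2}\gamma_\lambda$, and choose $z_\mu$ so that
$\langle z_\mu\gamma_{\lambda\mu},\xi_{\lambda\mu}\rangle\ge0$. Then
\begin{align*}
\Tr M_\lambda N'_\lambda
\ge\frac{|\langle\Phi_\lambda,\Psi_\lambda\rangle|^2}\ell
&=\frac1\ell\Big(\sum_\mu\sqrt{f_\mu}\,w_\mu\,
|\langle\gamma_{\lambda\mu},\xi_{\lambda\mu}\rangle|\Big)^2\\
&\stackrel{(a)}{\ge}\frac{\min_\mu f_\mu w_\mu^2}{\ell}\,
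\langle\gamma_\lambda,\Sigma_\lambda^{1/2}\gamma_\lambda\rangle^2\\
&\stackrel{(b)}{\ge}c\,n^{2\delta-\delta'-(a^2-1)-(a-1)/2}\\
&\stackrel{(c)}{=}c\,n^{\delta-(a^2-1)/2}\ \ge\ c\,q\,n^\kappa,
\end{align*}
where $(a)$ is the triangle inequality, $(b)$ follows from
Lemma~\ref{lem:filter} and~\eqref{eq:good}, and $(c)$ uses
$\delta-\delta'=(a^2-1)/2+(a-1)/2$.

\subsubsection*{Comparing the Values}
If $N'_\lambda\le gT_\nu$ for one $\lambda\in\cL$, then by~\eqref{eq:iid},
\[
c\,q\,n^\kappa\le g\Tr M_\lambda T_\nu\le g\max_{J\in\cC}Q(J)\le g\cdot Cq\ln n,
\]
which proves the first bound. If the same $g$ and $\nu$ serve every
$\lambda\in\cL$, then summing over $\lambda$ gives
\[
|\cL|\cdot c\,q\,n^\kappa\le g\int Q\,d\nu\le g\cdot Cq\ln n .
\]
Since $\kappa+(d-a)/2=\ku$, the second bound follows from~\eqref{eq:orders}.
\end{proof}

\begin{Remark}
The proof exhibits an invariant test for which the ratio of the two values is
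at least $c\,n^\kappa/\ln n$. The exponent $\kappa$ is therefore optimal for
the fixed-marginal form of~\eqref{eq:test} as well, however that inequality is
derived.
\end{Remark}

\section{A note on explicit mixtures}

The mixture in Theorem~\ref{thm:universal} depends on $n$, and we did not track
its constant. A simpler mixture serves all $n$ at once and has an explicit
cost, whose exponent exceeds $\ku$ by $(a-1)/2$.

\begin{Lemma}\label{lem:dirichlet}
There is a probability measure $\nu$ on $\cC$ such that for all $n$ and all
$N\in\cC_n$,
\[
N\le S(n,a)\binom{n+d(d+1)/2-1}{n}\,T_\nu .
\]
\end{Lemma}
\begin{proof}
Let $\theta=U\diag(\alpha)U^\dagger$, where $U$ is a Haar unitary and $\alpha$
is an independent Dirichlet vector with parameters $(d,d-1,\dots,1)$. Whatever
the order of its entries, $\alpha^\lambda$ is an eigenvalue of
$\pi_\lambda(\theta)$. By Lemma~\ref{lem:orbit} and~\eqref{eq:dims}, the
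coefficient of $\omega_\lambda$ in $\EE\,\theta\on$ is at least
\[
\frac{f_\lambda}{u_\lambda}\,\EE\,\alpha^\lambda
=\frac{f_\lambda}{u_\lambda}\cdot\frac{(m-1)!}{(n+m-1)!}
\prod_{i=1}^d\frac{(\lambda_i+d-i)!}{(d-i)!}
=\binom{n+m-1}n^{-1},
\]
where $m=d(d+1)/2$. By Lemma~\ref{lem:block},
$Z^{1/2}NZ^{1/2}\le S(n,a)\sum_\lambda\omega_\lambda$. Now apply
Lemma~\ref{lem:transfer}.
\end{proof}

For $a=1$ we have $S(n,1)=1$. The lemma then replaces $d^2$ by $d(d+1)/2$ in
the reduction of~\cite{CKR09}, and Theorem~\ref{thm:lower} shows that the
resulting exponent is optimal. Hayashi's universal state~\cite{Hay10} has the
same exponent, but it is defined directly from the projectors $\Pi_\lambda$
rather than as a mixture of i.i.d.\ states. We do not know whether the
logarithmic factors in Theorems~\ref{thm:universal} and~\ref{thm:lower} can be
removed.

{\footnotesize
\begin{thebibliography}{99}

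\bibitem{AJOS14}
J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh.
Universal compression of envelope classes: Tight characterization via Poisson
sampling. arXiv preprint, 2014.

\bibitem{BCR11}
M.~Berta, M.~Christandl, and R.~Renner.
The quantum reverse Shannon theorem based on one-shot information theory.
\emph{Commun. Math. Phys.}, 306:579--615, 2011.

\bibitem{CKR09}
M.~Christandl, R.~K\"onig, and R.~Renner.
Postselection technique for quantum channels with applications to quantum
cryptography. \emph{Phys. Rev. Lett.}, 102:020504, 2009.

\bibitem{FR15}
O.~Fawzi and R.~Renner.
Quantum conditional mutual information and approximate Markov chains.
\emph{Commun. Math. Phys.}, 340:575--611, 2015.

\bibitem{FH91}
W.~Fulton and J.~Harris.
\emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{Hay10}
M.~Hayashi.
Universal approximation of multi-copy states and universal quantum lossless
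data compression. \emph{Commun. Math. Phys.}, 293:171--183, 2010.

\bibitem{Key06}
M.~Keyl.
Quantum state estimation and large deviations.
\emph{Rev. Math. Phys.}, 18:19--60, 2006.

\bibitem{KT81}
R.~E. Krichevsky and V.~K. Trofimov.
The performance of universal encoding.
\emph{IEEE Trans. Inform. Theory}, 27:199--207, 1981.

\bibitem{MYKSK24}
T.~Matsuura, S.~Yamano, Y.~Kuramochi, T.~Sasaki, and M.~Koashi.
Tight concentration inequalities for quantum adversarial setups exploiting
permutation symmetry. \emph{Quantum}, 8:1540, 2024.

\bibitem{NTZLT24}
S.~Nahar, D.~Tupkary, Y.~Zhao, N.~L\"utkenhaus, and E.~Y.-Z. Tan.
Postselection technique for optical quantum key distribution with improved
de Finetti reductions. \emph{PRX Quantum}, 5:040315, 2024. arXiv:2403.11851.

\bibitem{Sht87}
Y.~M. Shtarkov.
Universal sequential coding of single messages.
\emph{Probl. Inform. Transm.}, 23(3):175--186, 1987.

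\bibitem{Tim11}
D.~A. Timashev.
\emph{Homogeneous Spaces and Equivariant Embeddings}. Springer, 2011.

\bibitem{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Wil74}
D.~R. Wilhelmsen.
A Markov inequality in several dimensions.
\emph{J. Approx. Theory}, 11:216--220, 1974.

\bibitem{YBD26}
L.~Ye, B.~Bergh, and N.~Datta.
Quantum de Finetti theorems for states and channels in any distance measure.
arXiv:2609.40343, 2026.

\bibitem{ZS01}
K.~\.Zyczkowski and H.-J. Sommers.
Induced measures in the space of mixed quantum states.
\emph{J. Phys. A}, 34:7111--7125, 2001.

\end{thebibliography}}
\end{document}
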